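\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Optimal Poisson approximation bounds\\ for approximate size-bias couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives the optimal form of the Poisson approximation theorem of Pianoforte and Schulte for approximate size-bias couplings. The best constants in the bounds for the total variation and the Wasserstein distance are shown to be $0.6381\ldots$ and $0.8034\ldots$. For the cumulative distribution function we find, for all values of the parameters, the exact range of values that is compatible with given coupling errors. We also give an explicit bound that is optimal up to an absolute constant. Under a conditional version of the assumptions we bound the relative error throughout the lower tail. As an application, we obtain the exact asymptotics of the Kolmogorov distance in the Gumbel limit theorem for the maximal inradius of a Poisson-Voronoi tessellation.
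\end{abstract}

\section{Introduction and main results}

We study how well an $\N_0$-valued random variable $X$ with finite mean is approximated by a Poisson random variable $P_\lambda$ with mean $\lambda>0$. The error is measured by
$$
d_{TV}(X,P_\lambda)=\sup_{A\subset\N_0}|\BP(X\in A)-\BP(P_\lambda\in A)|,\qquad
d_W(X,P_\lambda)=\sup_{g\in\mathrm{Lip}(1)}|\BE g(X)-\BE g(P_\lambda)|,
$$
where $\mathrm{Lip}(1)$ is the class of $1$-Lipschitz functions on $\N_0$, and by the difference of the distribution functions at a point $v\in\N_0$. We write $\wedge$ and $\vee$ for minimum and maximum, $x_\pm=(\pm x)\vee0$, and
$$
p_k=\BP(P_\lambda=k),\quad F_k=\BP(P_\lambda\le k),\quad \bar F_k=1-F_k,\quad \rho=1\vee\sqrt\lambda,\quad \rho_k=\rho\vee|k-\lambda| .
$$

A \emph{coupling} is a pair $(X,Z)$, where $Z$ is a $\Z$-valued random variable on the probability space of $X$. Its error terms are
\begin{equation}\label{eq:q}
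q_i=(i+1)\BP(X=i+1)-\lambda\BP(X+Z=i),\quad i\in\N_0,\qquad \|q\|=\sum_{i=0}^\infty|q_i| .
\end{equation}
We call the coupling \emph{proper} if $X+Z\ge0$ almost surely. A proper coupling with $\|q\|=0$ is a \emph{size-bias coupling}. In that case $\BE X=\lambda$ and $X+Z+1$ has the size-biased distribution of $X$. Pianoforte and Schulte \cite[Theorem 1.3]{PS} proved that
$$
d_{TV}(X,P_\lambda)\le(1\wedge\lambda)\BE|Z|+\|q\|/\rho
$$
and, for proper couplings and $v\ge1$, that
\begin{align}
d_W(X,P_\lambda)&\le(\lambda\wedge1.1437\sqrt\lambda)\BE|Z|+\|q\|,\notag\\
|\BP(X\le v)-F_v|&\le\frac{(v+1)^2}{\lambda}\BE|Z|+\BE\big[|Z|\one\{X-Z_-\le v\}\big]+\frac{\|q\|}{\rho}.\label{eq:PS}
\end{align}
They also gave a refined version of \eqref{eq:PS} for $v=0$. Our first result strengthens each of these inequalities. Put
$$
\kappa_1=\max_{x>0}\frac{1-e^{-x}}{\sqrt x}=0.6381\ldots,\qquad
\kappa_2=\max_{x>0}\frac{2(e^{-x}-1+x)}{x^{3/2}}=0.8034\ldots,
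$$
and define the weights
$$
w_v(k)=\prod_{j=v+1}^k\frac{j}{\lambda\vee(j+1)}\quad\text{for }k>v,\qquad w_v(k)=1\quad\text{for }k\le v .
$$

\begin{theorem}\label{thm:main}
Every coupling satisfies
\begin{align}
d_{TV}(X,P_\lambda)&\le(1-e^{-\lambda})\BE|Z|+\Big(1\wedge\frac{\kappa_1}{\sqrt\lambda}\Big)\|q\|,\label{eq:TV}\\
d_W(X,P_\lambda)&\le(\lambda\wedge\kappa_2\sqrt\lambda)\BE|Z|+\|q\|+\lambda\BP(X+Z<0)\label{eq:W}
\end{align}
and, for all $v\in\N_0$,
\begin{equation}\label{eq:cdf}
|\BP(X\le v)-F_v|\le\Big(1\wedge\frac{\lambda}{v+1}\Big)\BE\big[|Z|\,w_v(X-Z_-)\big]+\frac1{\rho_v}\sum_{i=0}^\infty w_v(i)|q_i| .
\end{equation}
Neither $\kappa_1$ nor $\kappa_2$ can be replaced by a smaller number. For $\kappa_2$ this remains so if only size-bias couplings are allowed.
\end{theorem}

The factor $1-e^{-\lambda}$ is classical \cite{BHJ}. The constants $\kappa_1$ and $\kappa_2$ are the optimal ones in two Stein factors of the Poisson distribution. In place of $\kappa_1$, the standard value is $\sqrt{2/e}=0.857\ldots$ \cite{BHJ}. Eichelsbacher \cite{Eich} recently lowered it to $1/\sqrt2=0.707\ldots$, with additional lower-order corrections, and noted the benchmark $\sqrt{\pi/8}=0.626\ldots$ for $\lambda\to\infty$. In place of $\kappa_2$, Barbour and Xia \cite{BX} obtained $1.1437$, and Liao, Ma and Xia \cite{LMX} obtained $1.064$ with the help of a numerical computation.

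\begin{remark}
\begin{itemize}
\item[(i)] We have $w_v(k)\le(v+1)/\lambda$ for $k>v$. So \eqref{eq:cdf} gives \eqref{eq:PS} with $v+1$ instead of $(v+1)^2$ and $\rho_v$ instead of $\rho$, without assuming properness. Since $w_0$ is non-increasing and $w_0(k)\le\frac1{k+1}\wedge\frac{k!}{\lambda^k}$, it also implies the bound of \cite{PS} for $v=0$.
\item[(ii)] Passing from $Z$ to $Z\vee(-X)$ makes a coupling proper. This does not increase $|Z|$, and it increases $\|q\|$ by at most $\lambda\BP(X+Z<0)$. The example $X=0$, $Z=-1$ shows that this term cannot be dropped from \eqref{eq:W}.
\end{itemize}\label{rem}
\end{remark}

Both \eqref{eq:PS} and \eqref{eq:cdf} involve the joint distribution of $X$ and $Z$. The next theorem says exactly what can be concluded from the two numbers $\BE|Z|$ and $\|q\|$ alone. It is formulated with the Mills ratios
$$
m_k=F_k/p_k,\qquad\bar m_k=\bar F_k/p_k,\qquad k\in\N_0 .
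$$
Fix $v\in\N_0$ and define two functions, both affine between consecutive integers.
\begin{itemize}
\item The function $M:[0,\infty)\to[1,\infty)$ satisfies $M(k)=m_k$ for $k=0,\dots,v$ and is affine on $[v-1,\infty)$. For $v=0$ its domain is reduced to $\{0\}$, and $M(0)=1$.
\item The function $\bar M:\R\to(0,\infty)$ satisfies $\bar M(k)=\bar m_k$ for $k=v,v+1,\dots$ and is affine on $(-\infty,v+1]$.
\end{itemize}
A pair $(x,y)$ of points in their domains is \emph{admissible} if $(\lambda-v)M(x)\le\lambda$ and $(v+1-\lambda)\bar M(y)\le\lambda$.

\begin{theorem}\label{thm:exact}
Let $\lambda>0$, $v\in\N_0$, $\eps,\delta\ge0$ and $\beta\in(0,1)$. A proper coupling with
$$
\BE|Z|\le\eps,\qquad\|q\|\le\delta\qquad\text{and}\qquad\BP(X\le v)=\beta
$$
exists if and only if there is an admissible pair $(x,y)$ such that
\begin{equation}\label{eq:exact}
\frac{\beta|x-v|}{M(x)}+\frac{(1-\beta)|y-v|}{\bar M(y)}\le\eps
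\qquad\text{and}\qquad
\bigg|\frac{\beta}{M(x)}-\frac{1-\beta}{\bar M(y)}\bigg|\le\frac\delta\lambda .
\end{equation}
\end{theorem}

For size-bias couplings and $v=0$, the case used for minima and maxima, the optimal upper bound is the hazard rate of the Poisson distribution.

\begin{corollary}\label{cor}
Let $z\in\N_0$ and $h_z=\BP(P_\lambda=z\mid P_\lambda\ge z)$. Every size-bias coupling with $\BE|Z|\le zh_z$ satisfies $\BP(X=0)\le h_z$, and equality can occur.
\end{corollary}

The order of the largest possible error is also given by a simple formula. For $\eps>0$ let
$$
z_-=\max\{z\in\Z: z\le\lambda,\ F_z\le\eps\},\qquad z_+=\min\{z\in\Z: z\ge\lambda,\ \bar F_z\le\eps\},
$$
and let $D$ be the distance from $v$ to the interval $[z_-,z_+]$.

\begin{theorem}\label{thm:order}
Let $\lambda>0$, $v\in\N_0$, $\eps\in(0,1]$, $\delta\ge0$ and
$$
B=\frac{\lambda\eps}{\lambda\vee(v+1)\vee(D|v-\lambda|)}+\frac{\delta}{\rho_v}.
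$$
There is an absolute constant $c>0$ such that
$$
c\,(1\wedge B)\le\sup|\BP(X\le v)-F_v|\le3B,
$$
where the supremum is over all proper couplings with $\BE|Z|\le\eps$ and $\|q\|\le\delta$.
\end{theorem}

For instance, let $\lambda\ge8$, $v\le\lambda/4$ and $\eps\ge e^{-\lambda/8}$. The Chernoff bound gives $z_-\ge\lfloor\lambda/2\rfloor$, whence $D\ge\lambda/8$ and
$$
|\BP(X\le v)-F_v|\le\frac{32\eps+4\delta}{\lambda}.
$$
So in this range both the middle term of \eqref{eq:PS} and the growth in $v$ are unnecessary.

In applications the errors often remain small when one conditions on $X$ being small. Under this additional assumption we can control the relative error for every $v$.

\begin{theorem}\label{thm:rel}
Let $\eps,\delta\ge0$ be such that $\theta=\eps+\delta/\rho<1/2$. Suppose that a proper coupling satisfies
\begin{equation}\label{eq:cond}
\BE\big[|Z|\one\{X-Z_-\le k\}\big]\le\eps\,\BP(X\le k)\quad\text{and}\quad\sum_{i=0}^k|q_i|\le\delta\,\BP(X\le k),\qquad k\in\N_0 .
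\end{equation}
Then
\begin{equation}\label{eq:rel0}
|\log\BP(X=0)+\lambda|\le\frac{\eps\lambda/2+\delta}{1-2\theta}
\end{equation}
and, for all $v\in\N_0$,
\begin{equation}\label{eq:rel}
\bigg|\log\frac{\BP(X\le v)}{F_v}\bigg|\le\frac1{1-2\theta}\bigg(3\theta+\eps\frac{(\lambda-v)_+^2}{2\lambda}+\delta\frac{(\lambda-v)_+}{\lambda}\bigg).
\end{equation}
\end{theorem}

The coefficient $1/2$ of $\eps$ is optimal. Indeed, let $X$ be a sum of $n$ independent Bernoulli variables with parameter $p$, and let $-Z$ be one of the summands. Then \eqref{eq:cond} holds with $\lambda=np$, $\eps=p/(1-p)$ and $\delta=0$, while $|\log\BP(X=0)+\lambda|\ge(1-p)\eps\lambda/2$.

Non-uniform bounds for sums of dependent indicators can be found in \cite{TN}. Relative errors under size-bias couplings were studied for the right tail by Chen, Fang and Shao \cite{CFS}, who assume $|Z|\le1$ together with conditional bounds in the spirit of \eqref{eq:cond}, and by Liu and Xia \cite{LX}. Theorem \ref{thm:rel} may be regarded as a two-sided relative of Janson's inequality \cite{Janson}. To our knowledge, the extremal problem solved in Theorem \ref{thm:exact} has not been treated before.

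We apply Theorem \ref{thm:rel} to $U$-statistics of Poisson processes and to the maximal inradius of a Poisson-Voronoi tessellation of intensity $t$ in $\R^d$. For the latter, the rate $\log(t)/\sqrt t$ from \cite{PS} is replaced by the exact rate $t^{-\gamma}$, where $\gamma>1/2$ for $d\ge2$.

To find $\kappa_1$ and $\kappa_2$, we regard the pointwise Stein factors as functions of $\lambda$. They are diagonal values of Green functions of Schr\"odinger operators, and symmetric rearrangement turns the potentials into that of the harmonic oscillator. For Theorem \ref{thm:exact} we replace the Stein equation by an inequality, which is solved by Mills ratios continued along their tangents. These proofs occupy Section \ref{sec:proofs}, and the applications follow in Section \ref{sec:appl}.

\section{Proof of the main results}\label{sec:proofs}

For a function $\phi$ on the integers put $\Delta\phi(j)=\phi(j+1)-\phi(j)$ and
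$$
\cA\phi(j)=\phi(j)-\frac j\lambda\phi(j-1).
$$
Functions on $\N_0$ are extended by zero to the negative integers. If $\phi$ is bounded, \eqref{eq:q} gives
\begin{equation}\label{eq:basic}
\BE\cA\phi(X)=\BE[\phi(X)-\phi(X+Z)]-\frac1\lambda\sum_{i=0}^\infty q_i\phi(i).
\end{equation}
For $g\in\mathrm{Lip}(1)$, the Stein equation $\cA\phi=g-\BE g(P_\lambda)$ on $\N_0$ is solved by
$$
\phi_g(k)=\mathrm{Cov}\big(g(P_\lambda),\one\{P_\lambda\le k\}\big)/p_k,\qquad k\in\N_0 .
$$
In the notation of \cite{PS}, $\phi_g(k)=\lambda f_g(k+1)$. For $g=\one\{\cdot\le v\}$ we write $\phi_v$. Thus $\phi_v(k)=\bar F_vm_k$ for $0\le k\le v$ and $\phi_v(k)=F_v\bar m_k$ for $k\ge v$. We use the following known bounds, valid for $k\in\N_0$:
\begin{align}
|\Delta\phi_g(k)|&\le1-e^{-\lambda}&&\text{if $g$ is an indicator \cite[Lemma 1.1.1]{BHJ}},\label{eq:known1}\\
|\phi_g(k)|\vee|\Delta\phi_g(k)|&\le\lambda&&\text{if $g\in\mathrm{Lip}(1)$ \cite[Theorem 1.1]{BX}}.\label{eq:known2}
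\end{align}

Set
$$
a_k=\bar m_k-\bar m_{k+1},\qquad b_k=m_{k+1}-m_k,\qquad\sigma_k=\frac{F_k\bar F_k}{\lambda p_k}.
$$
We first collect some elementary facts, several of which are well known (see e.g.\ \cite{BrX,BX}). From $F_k=\int_\lambda^\infty u^ke^{-u}du/k!$ one obtains
\begin{equation}\label{eq:int}
m_k=\lambda\int_0^\infty(1+s)^ke^{-\lambda s}ds,\qquad\bar m_k=\lambda\int_0^1(1-s)^ke^{\lambda s}ds .
\end{equation}
Hence $m_k$ and $b_k$ are positive and increasing, while $\bar m_k$ and $a_k$ are positive and decrease to zero. The relation $\lambda p_k=(k+1)p_{k+1}$ yields $\cA m=1$ on $\N_0$ and $\cA\bar m=-1$ on $\N$, as well as
\begin{align}
\lambda p_ka_k&=\BE(P_\lambda-k-1)_+,&\lambda p_kb_k&=\BE(k+1-P_\lambda)_+,\label{eq:ab1}\\
\lambda a_k&=\lambda-(k+1-\lambda)\bar m_k,&(k+1)b_k&=\lambda-(\lambda-k-1)m_{k+1},\label{eq:ab2}\\
F_ka_k+\bar F_kb_k&=1,&F_{k+1}a_k+\bar F_{k+1}b_k&=\lambda/(k+1).\label{eq:ab3}
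\end{align}

The optimal constants rest on the following inequality. Let $Q(x)=\Gamma(x)/\Gamma(x+1/2)$.

\begin{lemma}\label{lem:rearr}
Let $\omega,\mu>0$ and $V(r)=\omega+\big(\frac r4-\frac\mu{2r}\big)^2$ for $r>0$. If $u\in H^1(\R)$ is continuous, non-negative and zero on $(-\infty,0]$, then
$$
\int_0^\infty\big(u'^2+Vu^2\big)\,dr\ge\frac{2\sqrt2}{Q(\omega/2+1/4)}\max u^2 .
$$
\end{lemma}

\begin{proof}
Let $u^*$ be the symmetric decreasing rearrangement of $u$, so that $u^*(0)=\max u$. The P\'olya-Szeg\H{o} inequality \cite[Lemma 7.17]{LL} states that $\int (u^*)'^2\le\int u'^2$. For $s>0$, the set $\{V-\omega\le s^2\}$ is the interval with endpoints $\sqrt{4s^2+2\mu}\pm2s$, which has length $4s$. Therefore
$$
\int_{\{V-\omega>s^2\}}u^2\,dr\ge\int_{\{|x|>2s\}}(u^*)^2\,dx .
$$
Integrating against $2s\,ds$, we see that the integral in the lemma is at least
\begin{equation}\label{eq:osc}
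2\int_0^\infty\Big((u^*)'^2+\big(\omega+x^2/4\big)(u^*)^2\Big)dx .
\end{equation}
Integration by parts shows that the positive function $U(x)=e^{-x^2/4}\int_0^\infty s^{\omega-1/2}e^{-xs-s^2/2}ds$ solves $U''=(\omega+x^2/4)U$. Its logarithmic derivative $\chi=U'/U$ satisfies $\chi(0)=-\sqrt2/Q(\omega/2+1/4)$ and, for $f\in H^1(\R)$,
$$
f'^2+(\omega+x^2/4)f^2=(f'-\chi f)^2+(\chi f^2)' .
$$
We integrate this over $(0,\infty)$ for the compactly supported function $f=(u^*-h)_+$ and let $h\downarrow0$. It follows that \eqref{eq:osc} is at least $-2\chi(0)u^*(0)^2$.
\end{proof}

\begin{proposition}\label{prop:factors}
For all $\lambda>0$ and $k\in\N_0$,
$$
\sqrt\lambda\,\sigma_k\le\kappa_1\qquad\text{and}\qquad2\sqrt\lambda\,p_ka_kb_k\le\kappa_2 .
$$
In each inequality, equality holds for $k=0$ and some $\lambda$.
\end{proposition}

\begin{proof}
For $k=0$ the left-hand sides are the functions of $\lambda$ whose maxima define $\kappa_1$ and $\kappa_2$. So let $k\ge1$, $\tau\in\{0,1\}$ and $n=k+\tau$. Consider the following functions of $\lambda$:
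$$
(y_1,y_2)=(\bar F_k,F_k)\ \text{ if }\tau=0,\qquad(y_1,y_2)=\big(\BE(P_\lambda-n)_+,\BE(n-P_\lambda)_+\big)\ \text{ if }\tau=1 .
$$
Put $R_\tau=y_1y_2/(\lambda^{\tau+1/2}p_k)$. By \eqref{eq:ab1} we have to show that $R_0\le\kappa_1$ and $2R_1\le\kappa_2$.

The derivative of $(y_1,y_2)$ is $(p_k,-p_k)$ if $\tau=0$ and $(\bar F_k,-F_k)$ if $\tau=1$. In both cases one checks that
$$
\lambda y_i''+(\lambda-n)y_i'=\tau y_i\qquad\text{and}\qquad y_1'y_2-y_1y_2'=\lambda^\tau p_k .
$$
Let $N=2n+1$. In the variable $r=2\sqrt\lambda$ the differential equation reads $y_{rr}+(r/2-N/r)y_r=\tau y$. Consequently $u_i(r)=r^{-N/2}e^{r^2/8}y_i(r^2/4)$ solves $u_i''=Vu_i$ with
$$
V(r)=\tau+\frac{1-N}4+\frac{r^2}{16}+\frac{N(N+2)}{4r^2}.
$$
This is the potential of Lemma \ref{lem:rearr} with $\mu=\sqrt{N(N+2)}$ and $\omega=\tau+(1+\mu-N)/4$.

Fix $\lambda$ and $r_0=2\sqrt\lambda$. Let $u=u_1/u_1(r_0)$ on $(0,r_0]$ and $u=u_2/u_2(r_0)$ on $[r_0,\infty)$. As $r\to0$ we have $u_1=O(r^{n+3/2})$ and $u_1'=O(r^{n+1/2})$, while $u_2$ and $u_2'$ have Gaussian decay at infinity. Integration by parts therefore gives
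$$
\int_0^\infty(u'^2+Vu^2)\,dr=\frac{u_1'(r_0)}{u_1(r_0)}-\frac{u_2'(r_0)}{u_2(r_0)}=\sqrt\lambda\Big(\frac{y_1'}{y_1}-\frac{y_2'}{y_2}\Big)=\frac1{R_\tau}.
$$
Since $\max u\ge1$, Lemma \ref{lem:rearr} yields
$$
R_\tau\le\frac1{2\sqrt2}\,Q\Big(\frac{\tau+1}2-\vartheta_n\Big),\qquad\vartheta_n=\frac{2n+2-\sqrt{(2n+2)^2-1}}8 .
$$

For $n\ge2$ we have $0<\vartheta_n\le(6-\sqrt{35})/8<0.0105$. The function
$$
\psi(x)=-(\log Q)'(x)=\sum_{j=0}^\infty\frac1{(x+j)(2x+2j+1)}
$$
satisfies $\psi(1/2)=2\log2$ and $\psi(1)=2-2\log2$. Termwise comparison gives $\psi(x)\le(x_0/x)^2\psi(x_0)$ for $0<x\le x_0$. Hence, for $n\ge2$,
\begin{align*}
R_0&\le\sqrt{\pi/8}\,\exp\big(0.0105\cdot2\log2/0.979^2\big)<0.6363,\\
2R_1&\le\sqrt{2/\pi}\,\exp\big(0.0105\,(2-2\log2)/0.9895^2\big)<0.8032 .
\end{align*}
On the other hand, the choices $x=1.25$ and $x=2.15$ in the definitions show that $\kappa_1>0.638$ and $\kappa_2>0.8034$.

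Only the case $\tau=0$, $k=1$ remains. Here $R_0=\lambda^{-3/2}(1+\lambda)(1-(1+\lambda)e^{-\lambda})$, which vanishes at $0$ and at $\infty$. At a maximum point the derivative is zero, and this gives
$$
(\lambda+3)e^\lambda=2\lambda^3+3\lambda^2+4\lambda+3\qquad\text{and}\qquad R_0=\frac{2\sqrt\lambda\,(1+\lambda)}{2\lambda^2+\lambda+3}.
$$
The difference of the two sides of the first equation, divided by $\lambda^3$, equals
$$
-\frac1{2\lambda}-1+\sum_{j\ge4}\frac{j+3}{j!}\lambda^{j-3}.
$$
This is increasing, and it is negative at $9/4$ because $e^{9/4}<9.5$. So the maximum point exceeds $9/4$. The second expression for $R_0$ decreases wherever $2\lambda^3+5\lambda^2-8\lambda-3>0$, in particular on $[9/4,\infty)$. Its value at $9/4$ is $26/41<0.638$.
\end{proof}

\begin{lemma}\label{lem:mills}
Let $k\in\N_0$ and $j\in\N$.
\begin{itemize}
\item[a)] Both $\bar m_j/\bar m_{j-1}$ and $a_j/a_{j-1}$ are at most $j/(\lambda\vee(j+1))$, and $m_{j-1}/m_j\le\lambda/j$.
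\item[b)] $1/(4\rho_k)\le\sigma_k\le1/\rho_k$.
\item[c)] $m_k\le3\rho\wedge\frac{\lambda}{\lambda-k}$ if $k\le\lambda$, and $\bar m_k\le3\rho\wedge\frac\lambda{k-\lambda}$ if $k\ge\lambda$, where $\lambda/0=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The sequences $p_j\bar m_j$ and $p_ja_j$ decrease and $p_jm_j$ increases. This gives the bounds involving $\lambda$. By \eqref{eq:int}, the first two ratios are the means of $1-s$ under the $\mathrm{Beta}(1,j)$ and $\mathrm{Beta}(2,j)$ densities reweighted by the increasing function $e^{\lambda s}$. So they are at most $j/(j+1)$ and $j/(j+2)$, respectively.

b) We have
\begin{equation}\label{eq:condmeans}
\begin{split}
E_1&:=\BE[P_\lambda\mid P_\lambda>k]=\lambda+\lambda/\bar m_k\ge\lambda\vee(k+1),\\
E_2&:=\BE[P_\lambda\mid P_\lambda\le k]=\lambda-\lambda/m_k\le\lambda\wedge k,
\end{split}
\end{equation}
and $1/\sigma_k=E_1-E_2$. Together with Proposition \ref{prop:factors} this proves the upper bound. Next apply $\BE[(P_\lambda-\lambda)f(P_\lambda)]=\lambda\BE\Delta f(P_\lambda)$ to $f=(\cdot-k-1)_+$ and to $f=-(k-\cdot)_+$. By Jensen's inequality, $(E_1-\lambda)(E_1-k-1)\le\lambda$ and $(\lambda-E_2)(k-E_2)\le\lambda$. Hence $E_1-E_2\le|k-\lambda|+1+2\sqrt\lambda\le4\rho_k$.

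c) The bounds $\lambda/|k-\lambda|$ follow from \eqref{eq:condmeans}. Let $h=\lceil\sqrt\lambda\rceil$ and $k\le\lambda$. As $p_i$ is non-decreasing for $i\le k$, we get $m_k\le h+m_{k-h}\le h+\lambda/h\le3\rho$. In the same way $\bar m_k\le h+\bar m_{k+h}\le3\rho$ for $k\ge\lambda$.
\end{proof}

The lower bounds come from the following perturbations of the Poisson distribution. Perturbations of a similar kind were used by R\"ollin \cite{Roellin} to study the optimality of Stein factors.

\begin{lemma}\label{lem:examples}
Let $k,l\in\N_0$ with $k<l$.
\begin{itemize}
\item[a)] If $-1/\bar m_k\le s\le1/m_k$, there is a coupling with $Z=0$ and $\|q\|=\lambda|s|$ such that $\BE g(X)-\BE g(P_\lambda)=s\phi_g(k)$ for all $g\in\mathrm{Lip}(1)$.
\item[b)] If $0\le s\le1/(m_k+\bar m_l)$, there is a size-bias coupling with $\BE|Z|=s(l-k)$ such that $\BE g(X)-\BE g(P_\lambda)=s(\phi_g(k)-\phi_g(l))$ for all $g\in\mathrm{Lip}(1)$.
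\end{itemize}
\end{lemma}

\begin{proof}
Let $H_k(j)=(\one\{j\le k\}-F_k)/p_k$. For a) take $\BP(X=j)=p_j(1+sH_k(j))$. Then $q_i=-\lambda s\one\{i=k\}$. For b) take
$$
\frac{\BP(X=j)}{p_j}=1+sH_k(j)-sH_l(j)=1-s(m_k+\bar m_l)+\frac s{p_k}\one\{j\le k\}+\frac s{p_l}\one\{j>l\}.
$$
Since $\BP(X=k)\ge s$, we may let $Z=l-k$ on a part of $\{X=k\}$ of probability $s$, and $Z=0$ elsewhere. Then all $q_i$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g$ be an indicator. Then $|\phi_g(k)|\le\lambda\sigma_k\le\lambda\wedge\kappa_1\sqrt\lambda$ by Proposition \ref{prop:factors} and Lemma \ref{lem:mills}\,b). Moreover, \eqref{eq:known1} extends to all $k\in\Z$ because $|\phi_g(0)|=|g(0)-\BE g(P_\lambda)|\le1-e^{-\lambda}$. Now \eqref{eq:TV} follows from \eqref{eq:basic}.

Next note that
\begin{equation}\label{eq:dphi}
\Delta\phi_v(-1)=\bar F_v,\qquad\Delta\phi_v(k)=\bar F_vb_k\quad(0\le k<v),\qquad\Delta\phi_v(k)=-F_va_k\quad(k\ge v).
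\end{equation}
For $g\in\mathrm{Lip}(1)$ we have $\phi_g=-\sum_{v\ge0}\Delta g(v)\phi_v$. By \eqref{eq:dphi}, \eqref{eq:ab1} and Proposition \ref{prop:factors},
$$
|\Delta\phi_g(k)|\le a_k\sum_{v=0}^kF_v+b_k\sum_{v>k}\bar F_v=2\lambda p_ka_kb_k\le\kappa_2\sqrt\lambda,\qquad k\in\N_0 .
$$
As observed in \cite{BX}, the first inequality is an equality for $g=|\cdot-k-1|$. Together with \eqref{eq:known2} and \eqref{eq:basic} this proves \eqref{eq:W} for proper couplings. Remark \ref{rem}\,(ii) gives the general case.

Let $c_v=1\wedge\frac\lambda{v+1}$. By \eqref{eq:ab3}, $F_va_v\le c_v$, and $\bar F_{v-1}b_k\le1$ for $k<v$. Also $\bar F_v\le c_v\bar F_{v-1}$. So \eqref{eq:dphi} and Lemma \ref{lem:mills} yield
$$
|\Delta\phi_v(k)|\le c_vw_v(k)\qquad\text{and}\qquad0\le\phi_v(k)\le\lambda w_v(k)/\rho_v,\qquad k\in\Z .
$$
Since $w_v$ is non-increasing and $X\wedge(X+Z)=X-Z_-$, we obtain \eqref{eq:cdf} from \eqref{eq:basic}.

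Finally, take $k=0$, $l=1$ and a small $s>0$ in Lemma \ref{lem:examples}. Part a) with $g=\one_{\{0\}}$ gives $d_{TV}(X,P_\lambda)\ge\sigma_0\|q\|$ and $Z=0$. Part b) with $g=|\cdot-1|$ gives $d_W(X,P_\lambda)\ge2\lambda p_0a_0b_0\BE|Z|$. By the equality cases in Proposition \ref{prop:factors}, $\kappa_1$ and $\kappa_2$ are optimal.
\end{proof}

The next lemma provides the test functions for Theorem \ref{thm:exact}.

\begin{lemma}\label{lem:tangent}
Let $v,k,l\in\N_0$.
\begin{itemize}
\item[a)] For $k<v$, let $\phi(j)=m_j$ for $0\le j\le k$ and $\phi(j)=m_k+(j-k)b_k$ for $k\le j\le v$. Then $\phi$ is positive, increasing and $b_k$-Lipschitz on $\{0,\dots,v\}$. Moreover $\cA\phi(j)\le1$ for $0\le j\le v$, with equality if $k=v-1$.
\item[b)] For $l\ge v$, let $\phi(j)=\bar m_l+(l-j)a_l$ for $v\le j\le l$ and $\phi(j)=\bar m_j$ for $j\ge l$. Then $\phi$ is positive, decreasing and $a_l$-Lipschitz on $\{v,v+1,\dots\}$. Moreover $\cA\phi(j)\ge-1$ for $j>v$, with equality if $l=v$.
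\end{itemize}
\end{lemma}

\begin{proof}
Only the claims on $\cA\phi$ need proof.

a) For $j\le k+1$ we have $\cA\phi(j)=\cA m(j)=1$. For $k+2\le j\le v$ we use induction. If $j\le\lambda$, then $\cA(m-\phi)(j)\ge0$, because $m-\phi$ is non-negative and non-decreasing. If $j>\lambda$, then
$$
\cA\phi(j)-\cA\phi(j-1)=b_k(1-j/\lambda)-\phi(j-2)/\lambda\le0 .
$$

b) For $j\ge l+1$ we have $\cA\phi(j)=\cA\bar m(j)=-1$. For $v<j\le l$ we use downward induction. If $j\ge\lambda$, then $\cA(\bar m-\phi)(j)\le0$, because $\bar m-\phi$ is non-negative and non-increasing. If $j<\lambda$, then
$$
\cA\phi(j)-\cA\phi(j+1)=a_l(1-j/\lambda)+\phi(j)/\lambda\ge0 .
$$
This completes both inductions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By \eqref{eq:ab2}, the admissibility conditions hold automatically for $x\le v$ and for $y\ge v$. For $x>v$ and for $y<v$ they are equivalent to
\begin{equation}\label{eq:adm}
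(x-v)(\lambda-v)\le v\qquad\text{and}\qquad(v-y)(v+1-\lambda)\le\lambda,
\end{equation}
respectively.

\emph{Necessity.} Given the coupling, put $Y=X+Z$, $J=\BP(Y\ge v)-\BP(X>v)$ and
$$
\eps_1=\BE|X\wedge v-Y\wedge v|,\quad\eps_2=\BE|X\vee v-Y\vee v|,\quad\delta_1=\frac1\lambda\sum_{i<v}|q_i|,\quad\delta_2=\frac1\lambda\sum_{i\ge v}|q_i| .
$$
Then $\eps_1+\eps_2\le\eps$ and $\delta_1+\delta_2\le\delta/\lambda$. For bounded $\phi$, it follows from \eqref{eq:q} that
\begin{align}
\BE[\cA\phi(X)\one\{X\le v\}]&=\phi(v)J+\BE[\phi(X\wedge v)-\phi(Y\wedge v)]-\frac1\lambda\sum_{i<v}q_i\phi(i),\label{eq:L}\\
\BE[\cA\phi(X)\one\{X>v\}]&=-\phi(v)J+\BE[\phi(X\vee v)-\phi(Y\vee v)]-\frac1\lambda\sum_{i\ge v}q_i\phi(i).\label{eq:R}
\end{align}
The choice $\phi=1$ shows that
\begin{equation}\label{eq:J}
J-\delta_1\le\beta,\qquad\lambda(J+\delta_1)\ge\beta(\lambda-v),\qquad\lambda(J+\delta_2)\ge(1-\beta)(v+1-\lambda).
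\end{equation}

Let $s_0=\beta/m_v$ and $t_0=(1-\beta)/\bar m_v$. Let $J^*$ be the point nearest to $J$ in the closed interval with endpoints $s_0$ and $t_0$. Let $s$ be the point of $[J^*-\delta_1,J^*+\delta_1]$ nearest to $s_0$, and $t$ the point of $[J^*-\delta_2,J^*+\delta_2]$ nearest to $t_0$. Then $s,t>0$ and $|s-t|\le\delta/\lambda$. If $s>s_0$, then $J^*>s_0$, hence $J\ge J^*$ and $s=J^*-\delta_1\le J-\delta_1$. Likewise, $s<s_0$ implies $s\ge J+\delta_1$. The same holds with $t,t_0,\delta_2$ in place of $s,s_0,\delta_1$.

It now suffices to find an admissible pair with
$$
M(x)=\beta/s,\qquad s|x-v|\le\eps_1,\qquad\bar M(y)=(1-\beta)/t,\qquad t|y-v|\le\eps_2 .
$$
If $s=s_0$ we take $x=v$, and if $t=t_0$ we take $y=v$. Four cases remain.
\begin{itemize}
\item Let $s>s_0$. By \eqref{eq:J}, $1\le\beta/s<m_v$, so $\beta/s=M(x)$ for some $x\in[0,v)$. Take $\phi$ from Lemma \ref{lem:tangent}\,a) with $k=\lfloor x\rfloor$. By \eqref{eq:L}, $\beta\ge\phi(v)(J-\delta_1)-b_k\eps_1\ge\phi(v)s-b_k\eps_1$. As $\phi(v)=M(x)+(v-x)b_k$, this says that $s(v-x)\le\eps_1$.
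\item Let $s<s_0$. By \eqref{eq:J}, $\lambda s\ge\beta(\lambda-v)$. This excludes $v=0$, and the solution $x>v$ of $M(x)=\beta/s$ satisfies the admissibility condition. With $\phi=m$, \eqref{eq:L} gives $\beta\le m_vs+b_{v-1}\eps_1$, that is, $s(x-v)\le\eps_1$.
\item Let $t>t_0$. Then $(1-\beta)/t=\bar M(y)$ for some $y>v$. Take $\phi$ from Lemma \ref{lem:tangent}\,b) with $l=\lfloor y\rfloor$. By \eqref{eq:R}, $1-\beta\ge\phi(v)t-a_l\eps_2$. As $\phi(v)=\bar M(y)+(y-v)a_l$, this says that $t(y-v)\le\eps_2$.
\item Let $t<t_0$. Then $(1-\beta)/t=\bar M(y)$ for some $y<v$, which satisfies the admissibility condition by \eqref{eq:J}. With $\phi=\bar m$, \eqref{eq:R} gives $1-\beta\le\bar m_vt+a_v\eps_2$, that is, $t(v-y)\le\eps_2$.
\end{itemize}

\emph{Sufficiency.} We construct the distribution of $(X,X+Z)$. For a finite measure $\nu$ on $\N_0^2$, we call $\int|i-j|\,d\nu(i,j)$ its cost and the sequence
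$$
(i+1)\nu(\{i+1\}\times\N_0)-\lambda\nu(\N_0\times\{i\}),\qquad i\in\N_0,
$$
its defect. Both are linear in $\nu$. Write $\langle i,j\rangle$ for the unit mass at $(i,j)$ and $e_l$ for the $l$-th unit sequence. For integers $0\le k\le v\le l$ put
$$
\nu_k=\langle k,v\rangle+\sum_{j<k}\frac{p_j}{p_k}\langle j,j\rangle,\qquad\bar\nu_l=\sum_{j>l}\frac{p_j}{p_l}\langle j,j\rangle .
$$
Define $\nu_x$ for $x\in[0,v]$, and $\bar\nu_y$ and $e_y$ for $y\ge v$, by linear interpolation. For $h>0$ put
\begin{align*}
\nu_{v+h}&=\langle v,v\rangle+h\langle v,v-1\rangle+\Big(1-h\frac{\lambda-v}v\Big)\sum_{j<v}\frac{p_j}{p_v}\langle j,j\rangle\qquad(v\ge1),\\
\bar\nu_{v-h}&=h\langle v+1,v\rangle+\Big(1-h\frac{v+1-\lambda}\lambda\Big)\bar\nu_v .
\end{align*}
For admissible $(x,y)$ the measures $\nu_x$ and $\bar\nu_y$ are non-negative by \eqref{eq:adm}. A direct computation using \eqref{eq:ab2} shows the following.
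\begin{itemize}
\item The measure $\nu_x$ has mass $M(x)$, cost $|x-v|$ and defect $-\lambda e_v$. It gives mass one to $\N_0\times\{v\}$.
\item The measure $\bar\nu_y$ has mass $\bar M(y)$, cost $(v-y)_+$ and defect $\lambda e_{y\vee v}$.
\end{itemize}

Let $s=\beta/M(x)$ and $t=(1-\beta)/\bar M(y)$. Then $s\nu_x+t\bar\nu_y$ is a probability measure, and its first coordinate is at most $v$ with probability $\beta$. Take a part of it of mass $s\wedge t$ on $\N_0\times\{v\}$, and resample the second coordinate of this part from the distribution $e_{y\vee v}$. This raises the cost by at most $t(y-v)_+$. The defect becomes $\lambda(t-s)_+e_{y\vee v}-\lambda(s-t)_+e_v$. The resulting proper coupling has $\BE|Z|\le s|x-v|+t|y-v|\le\eps$ and $\|q\|=\lambda|s-t|\le\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\BE X=\lambda>0$, we have $\BP(X=0)<1$. For $v=0$ and $\delta=0$, \eqref{eq:exact} means that $\beta=1/(1+\bar M(y))$ and $|y|\beta\le\eps$. This expression for $\beta$ is strictly increasing in $y$ and equals $h_z$ at $y=z$. Hence $\beta=h_z$ is attained with $\eps=zh_z$, whereas $\beta>h_z$ forces $y>z$ and $\eps>zh_z$.
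\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
\emph{Upper bound.} By \eqref{eq:cdf},
\begin{equation}\label{eq:lin}
|\BP(X\le k)-F_k|\le\frac{\lambda\eps}{\lambda\vee(k+1)}+\frac\delta{\rho_k},\qquad k\in\N_0 .
\end{equation}
This suffices if $D|v-\lambda|\le2(\lambda\vee(v+1))$, so assume the opposite. Then $1\le D\le|v-\lambda|=\rho_v$. Let $z$ be the endpoint of $[z_-,z_+]$ nearest to $v$. Since $|v-\lambda|=D+|z-\lambda|$, we have $D^2>\lambda$ or $D|z-\lambda|>\lambda$. In both cases $\lambda/\rho_z\le D$.

If $v<z$, take $\phi(j)=D\wedge(z-j)_+$. Then
$$
\lambda\cA\phi(j)=(\lambda-j)\phi(j)-j\one\{v<j\le z\}\ge D\rho_v\one\{j\le v\}-\lambda\one\{j\le z\}.
$$
From \eqref{eq:basic}, \eqref{eq:lin} and $F_z\le\eps$ we get
$$
D\rho_v\BP(X\le v)\le\lambda\eps+D\delta+\lambda\BP(X\le z)\le3\lambda\eps+2D\delta .
$$
So $\BP(X\le v)\le3B$. The same bound applies to the coupling $(P_\lambda,0)$, and hence to the difference of the two probabilities.

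If $v>z$, take $\phi(j)=D\wedge(j-z)_+$. Then
$$
-\lambda\cA\phi(j)=(j-\lambda)\phi(j-1)-\lambda\one\{z<j\le v\}\ge D\rho_v\one\{j>v\}-\lambda\one\{j>z\},
$$
and the same argument bounds $\BP(X>v)$ and $\bar F_v$ by $3B$.

\emph{Lower bound.} It is enough to treat the two summands of $B$ separately. In Lemma \ref{lem:examples}\,a) with $k=v$, the difference $\BP(X\le v)-F_v=s\lambda\sigma_v$ ranges over $[-F_v,\bar F_v]$. Hence the supremum is at least $\frac12\wedge\delta\sigma_v\ge\frac12\wedge\frac{\delta}{4\rho_v}$.

Write the first summand of $B$ as $\lambda\eps/K$. We shall find integers $0\le k<l$ such that, with $n=l-k$ and an absolute constant $C\ge1$,
\begin{itemize}
\item[(i)] either $k=v$ and $\bar m_l\le\frac23\bar m_v$, or $l=v$ and $m_k\le\frac23m_v$;
\item[(ii)] $m_k+\bar m_l\le Cn/\eps$;
\item[(iii)] $n\rho_v\le CK$.
\end{itemize}
Lemma \ref{lem:examples}\,b) with $s=\eps/(Cn)$ then gives a size-bias coupling with $\BE|Z|\le\eps$ and
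$$
|\BP(X\le v)-F_v|\ge\frac{s\lambda\sigma_v}3\ge\frac{\lambda\eps}{12C^2K}.
$$
Lemma \ref{lem:mills} is used throughout the following three cases.

First let $|v-\lambda|\ge2\rho$. Then $\rho_v=|v-\lambda|$ and $h:=\lceil\lambda/\rho_v\rceil\le\rho_v/2$. Put $n=h\vee(D+1)$. Let $z=v+n$ if $v<\lambda$ and $z=v-n$ if $v>\lambda$, and take $\{k,l\}=\{v,z\}$. Note that $z\ge0$ because $z_+\ge1$. Condition (iii) follows from $n\rho_v\le\lambda+\rho_v+D\rho_v$. Condition (i) holds since
$$
\frac{\bar m_{v+h}}{\bar m_v}\le\Big(1-\frac{\rho_v}{2\lambda}\Big)^h\le\frac23\quad\text{if }v<\lambda,\qquad
\frac{m_{v-h}}{m_v}\le\Big(1+\frac{\rho_v}{2\lambda}\Big)^{-h}\le\frac23\quad\text{if }v>\lambda .
$$
For (ii), note that $\lambda\le n\rho_v\le n(n+|z-\lambda|)$, which implies $\lambda/\rho_z\le2n$. Suppose that $v<\lambda$. Then $m_v\le\lambda/\rho_v\le n$. If $z\le\lambda$, then $F_z>\eps$ because $z>z_-$, and so $\bar m_z=\lambda\sigma_z/F_z\le2n/\eps$. If $z>\lambda$, then $n\ge2\rho$ and $\bar m_z\le3\rho\le2n$. For $v>\lambda$ the same argument applies with $m,F,z_-$ and $\bar m,\bar F,z_+$ interchanged.

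Next let $|v-\lambda|<2\rho$, and assume that $\lambda\ge1$ or $v=0$. Take $k=v$ and $l=\lceil\lambda+12\rho\rceil$. Then $10\rho\le n\le15\rho$, which gives (iii). We have $\bar m_l\le\lambda/(12\rho)$ and $\bar m_v\ge\lambda\sigma_v\ge\lambda/(8\rho)$, which gives (i). If $v\le\lambda$, then $m_v\le3\rho$. If $v>\lambda\ge1$, we apply $m_j=1+(j/\lambda)m_{j-1}\le(1+2/\rho)(1+m_{j-1})$ at most $3\rho$ times, starting from $\lfloor\lambda\rfloor$, and obtain $m_v\le6e^6\rho$. As $\bar m_l\le3\rho$, (ii) follows.

In the remaining case $\lambda<1$ and $v\in\{1,2\}$. Take $k=0$ and $l=v$. Then $m_0=1$, $m_v\ge2$, $\bar m_v\le3$ and $n\rho_v\le4$, so (i)--(iii) hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
Put $G_k=\BP(X\le k)$ and $d_k=G_k-\BP(X+Z\le k)$. Since $|d_j|\le\BP(X-Z_-\le j<X+Z_+)$, assumption \eqref{eq:cond} implies $\sum_{j\le k}|d_j|\le\eps G_k$. By \eqref{eq:basic},
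$$
G_v-F_v=-\sum_{k=0}^\infty\Big(d_k\Delta\phi_v(k)+\frac{q_k}\lambda\phi_v(k)\Big).
$$
We compare $G_v/F_v$ with
$$
S_v=1+\sum_{k=0}^\infty\Big(d_ka_{k\vee v}-\frac{q_k}\lambda\bar m_{k\vee v}\Big),
$$
which tends to $1$ as $v\to\infty$. By \eqref{eq:dphi},
$$
F_vS_v-G_v=\sum_{k<v}\Big(d_k(F_va_v+\bar F_vb_k)-q_k\frac{\bar F_v(m_v-m_k)}\lambda\Big).
$$
The factor multiplying $d_k$ lies in $[0,1]$ by \eqref{eq:ab3}, and the fraction multiplying $q_k$ lies in $[0,\sigma_v]\subset[0,1/\rho]$. Thus
\begin{equation}\label{eq:SG}
F_0S_0=G_0\qquad\text{and}\qquad|F_vS_v-G_v|\le\theta G_v .
\end{equation}
In particular $S_v\ge0$. Moreover,
$$
S_v-S_{v+1}=(a_v-a_{v+1})\sum_{k\le v}d_k-\frac{\bar m_v-\bar m_{v+1}}\lambda\sum_{k\le v}q_k .
$$
Let $t_v=F_v\big(\eps(a_v-a_{v+1})+\delta(\bar m_v-\bar m_{v+1})/\lambda\big)$, so that $0\le t_v\le\eps F_va_v+\delta\sigma_v\le\theta$. By \eqref{eq:cond} and \eqref{eq:SG},
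$$
|S_{v+1}-S_v|\le t_v\frac{G_v}{F_v}\le\frac{t_v}{1-\theta}S_v .
$$
If some $S_v$ were zero, all later ones would be zero, which is impossible. Hence $|\log(S_{v+1}/S_v)|\le t_v/(1-2\theta)$, and therefore $|\log S_v|\le(1-2\theta)^{-1}\sum_{k\ge v}t_k$. Summation by parts and \eqref{eq:ab1} give
$$
\sum_{k\ge v}t_k=F_{v-1}\Big(\eps a_v+\frac\delta\lambda\bar m_v\Big)+\frac\eps\lambda\,\BE\binom{(P_\lambda-v)_+}2+\frac\delta\lambda\,\BE(P_\lambda-v)_+ .
$$
For $v=0$ this equals $\eps\lambda/2+\delta$, which proves \eqref{eq:rel0}. In general the first term is at most $\theta$, and
$$
\BE(P_\lambda-v)_+^2\le\lambda+(\lambda-v)_+^2,\qquad\BE(P_\lambda-v)_+\le\lambda/\rho+(\lambda-v)_+ .
$$
Since $|\log(F_vS_v/G_v)|\le\theta/(1-\theta)$ by \eqref{eq:SG}, we obtain \eqref{eq:rel}.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{$U$-statistics of Poisson processes}

Consider a Poisson process $\eta$ with $\sigma$-finite intensity measure on a space $\mathbb X$ and a symmetric measurable function $h:\mathbb X^\ell\to\{0,1\}$. Let $S$ be the sum of $h$ over all unordered $\ell$-tuples of distinct points of $\eta$. The pointwise bounds in \cite[Theorem 3.3]{PS} concern the absolute error and contain the unknown probabilities $\BP(S\le k)$. The following bound on the relative error involves only two moments.

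\begin{theorem}
Assume that $\lambda=\BE S\in(0,\infty)$ and $\eps=\mathrm{Var}(S)/\lambda-1<1/2$. Then
$$
\bigg|\log\frac{\BP(S\le v)}{\BP(P_\lambda\le v)}\bigg|\le\frac\eps{1-2\eps}\bigg(3+\frac{(\lambda-v)_+^2}{2\lambda}\bigg),\qquad v\in\N_0 .
$$
\end{theorem}

\begin{proof}
The proof of \cite[Theorem 3.3]{PS} constructs a size-bias coupling $(S,Z)$ with $Z\ge0$ and $\BE Z=\eps$, by adding to $\eta$ a suitable $\ell$-tuple independent of $\eta$. Given this tuple, $Z$ is increasing in $\eta$, whereas $\one\{S\le k\}$ is decreasing. As in \cite{PS}, the Harris inequality \cite[Theorem 20.4]{LP} gives $\BE[Z\one\{S\le k\}]\le\eps\BP(S\le k)$ for all $k\in\N_0$. So Theorem \ref{thm:rel} applies with $\delta=0$.
\end{proof}

\subsection{Maximal inradii of Poisson-Voronoi tessellations}

Let $\eta_t$ be a stationary Poisson process of intensity $t$ in $\R^d$, and let $W$ be a Borel set of volume one. Denote by $k_d$ the volume of the $d$-dimensional unit ball, with $k_0=1$. The inradius of the Voronoi cell of $x\in\eta_t$ is half the distance from $x$ to its nearest neighbour. Let $T_t^{(j)}$ be the $j$-th largest of the numbers
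$$
tk_d\min_{y\in\eta_t\setminus\{x\}}\|x-y\|^d-\log t,\qquad x\in\eta_t\cap W,
$$
and $-\infty$ if there are fewer than $j$ of them. Calka and Chenavier \cite{CC} showed that $T_t=T_t^{(1)}$ converges in distribution to a standard Gumbel random variable $Y$. By \cite[Theorem 3.15]{PS}, the Kolmogorov distance $d_K(T_t,Y)$ is $O(\log(t)/\sqrt t)$. Put
$$
\gamma=\frac{k_{d-1}}{k_d}\int_{-1/2}^{1/2}(1-y^2)^{(d-1)/2}dy\in[1/2,1),\qquad\alpha=\frac{d\,k_d}{k_{d-1}}\Big(\frac43\Big)^{(d-1)/2}.
$$

\begin{theorem}\label{thm:vor}
There is a constant $L_0$, depending only on $d$, such that for $u+\log t\ge L_0$ and $v\in\N_0$,
\begin{equation}\label{eq:vor1}
\bigg|\log\frac{\BP(T_t^{(v+1)}\le u)}{\BP(P_{e^{-u}}\le v)}\bigg|\le\frac{2\alpha e^{-\gamma u}}{t^\gamma}\Big(6+e^u(e^{-u}-v)_+^2\Big).
\end{equation}
Moreover, uniformly in $u\in\R$,
\begin{equation}\label{eq:vor2}
\lim_{t\to\infty}t^\gamma\big(\BP(T_t\le u)-e^{-e^{-u}}\big)=\frac\alpha2\,e^{-(1+\gamma)u}e^{-e^{-u}} .
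\end{equation}
In particular, $t^\gamma d_K(T_t,Y)\to\frac\alpha2\big(\frac{1+\gamma}e\big)^{1+\gamma}$.
\end{theorem}

For $d=1,2,3$ the exponent $\gamma$ equals $1/2$, $1/3+\sqrt3/(2\pi)$ and $11/16$. Thus, contrary to what is suggested in \cite[Remark 3.17]{PS}, the exponent $1/2$ is the true one only for $d=1$.

\begin{proof}[Proof of Theorem \ref{thm:vor}]
Let $\lambda=e^{-u}$ and $L=u+\log t$, where $L$ is large, and define $r$ by $tk_dr^d=L$. Call a point isolated if no other point lies within distance $r$ of it. Let $X$ be the number of isolated points of $\eta_t$ in $W$. Then $\BE X=\lambda$ and $\{T_t^{(v+1)}\le u\}=\{X\le v\}$.

Let $Z_x$ be the change in $X$ when all points in the ball $\mathbf B(x,r)$ are deleted. Let $Z=Z_\xi$, where $\xi$ is uniform on $W$ and independent of $\eta_t$. By the Mecke formula, $(X,Z)$ is a size-bias coupling; this is the coupling of \cite[Proposition 3.16]{PS}.

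We verify \eqref{eq:cond} by the induction behind the Lov\'asz local lemma \cite{EL}. For $I\subset\Z^d$, let $X_I$ be the contribution to $X$ of the cubes $r(i+[0,1)^d)$, $i\in I$. We have $\BE X_{\{i\}}\le\zeta:=Le^{-L}/k_d$. Also, $X_{\{i\}}$ is independent of $X_{I\setminus K_i}$, where $K_i=\{j:\|j-i\|_\infty\le2\}$. If $L$ is so large that $(1-2\zeta)^{5^d}\ge1/2$, then
\begin{equation}\label{eq:LLL}
\BP(X_{I\cup\{i\}}\le k)\ge(1-2\zeta)\BP(X_I\le k)\qquad\text{for all }I,\ i\text{ and }k .
\end{equation}
Indeed, for finite $I$, induction on the size of $I$ gives
$$
\BP(X_I\le k)-\BP(X_{I\cup\{i\}}\le k)\le\zeta\,\BP(X_{I\setminus K_i}\le k)\le\zeta(1-2\zeta)^{-5^d}\BP(X_I\le k).
$$
Infinite sets $I$ are handled by monotone convergence.

Let $X_x'$ be the contribution of the cubes that do not meet $\mathbf B(x,4r)$. At most $9^d$ cubes are omitted. Let $N_x$ be the number of points of $\eta_t$ in $W\cap\mathbf B(x,2r)\setminus\mathbf B(x,r)$ that are isolated after the deletion. The pair $(Z_x,N_x)$ depends only on the points in $\mathbf B(x,3r)$, so it is independent of $X_x'$. Furthermore,
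\begin{equation}\label{eq:Xx}
X_x'\le X\wedge(X+Z_x),\qquad|Z_x-N_x|\le X-X_x',\qquad\BE[X-X_x']\le9^d\zeta .
\end{equation}
For $\|z\|=s\le2$, the volume of $\mathbf B(z,1)\setminus\mathbf B(0,1)$ is $k_dg(s)$, where
$$
g(s)=\frac{k_{d-1}}{k_d}\int_{-s/2}^{s/2}(1-y^2)^{(d-1)/2}dy .
$$
The function $g$ is strictly increasing, with $g(1)=\gamma$ and $g'(1)=d/\alpha$. By the Mecke formula and Laplace's method, as $L\to\infty$,
\begin{equation}\label{eq:EN}
\begin{split}
\BE N_x&=t\int_{r<\|z\|\le2r}\one\{x+z\in W\}\,e^{-Lg(\|z\|/r)}\,dz\\
&\le dL\int_1^2s^{d-1}e^{-Lg(s)}\,ds=(1+o(1))\,\alpha e^{-\gamma L}.
\end{split}
\end{equation}
Since $\gamma<1$, it follows from \eqref{eq:LLL}--\eqref{eq:EN} that for $L\ge L_0$,
$$
\BE\big[|Z|\one\{X-Z_-\le k\}\big]\le\int_W\BE|Z_x|\,\BP(X_x'\le k)\,dx\le2\alpha e^{-\gamma L}\,\BP(X\le k).
$$
Enlarging $L_0$, we may assume that $\eps:=2\alpha e^{-\gamma L}\le1/4$. Now \eqref{eq:rel} yields \eqref{eq:vor1}.

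Next we prove \eqref{eq:vor2} uniformly for $u$ in a compact set. Consider the compact set of pairs $(z_1,z_2)$ with $1\le\|z_1\|,\|z_2\|\le2$ and $\|z_1-z_2\|\ge1$. For such a pair, the two sets $\mathbf B(z_i,1)\setminus\mathbf B(0,1)$ have volume at least $\gamma k_d$ and do not agree up to a null set. By compactness, their union has volume at least $\gamma'k_d$ for some $\gamma'>\gamma$. The Mecke formula then gives
$$
\BE[N_x(N_x-1)]\le4^dL^2e^{-\gamma'L}=o(t^{-\gamma}).
$$
Recall that $0\le\phi_0\le1$ and $\Delta\phi_0(k)=-e^{-\lambda}a_k$. From \eqref{eq:basic}, \eqref{eq:Xx} and independence we obtain
$$
\BP(X=0)-e^{-\lambda}=\int_W\BE[N_x]\,\BE\big[e^{-\lambda}a_{X_x'}\big]\,dx+o(t^{-\gamma}).
$$
By \eqref{eq:TV} and \eqref{eq:Xx}, $d_{TV}(X_x',P_\lambda)\to0$ uniformly in $x$, and $\BE a_{P_\lambda}=\lambda/2$ by \eqref{eq:ab1}. The volume of $W\cap(W-z)$ tends to one as $z\to0$, so \eqref{eq:EN} shows that $\int_W\BE N_x\,dx=(1+o(1))\alpha\lambda^\gamma t^{-\gamma}$. This proves \eqref{eq:vor2} on compact sets.

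It remains to control the tails. Let $t$ be large. If $\lambda\le\log t$, then $L\ge L_0$ and $\eps\lambda\le1$, so \eqref{eq:rel0} gives
$$
t^\gamma\,|\BP(T_t\le u)-e^{-\lambda}|\le2t^\gamma\eps\lambda e^{-\lambda}=4\alpha\lambda^{1+\gamma}e^{-\lambda}.
$$
The right-hand side vanishes as $u\to\pm\infty$. If $\lambda>\log t$, then by monotonicity in $u$ both $\BP(T_t\le u)$ and $e^{-\lambda}$ are at most $e/t=o(t^{-\gamma})$. Hence \eqref{eq:vor2} holds uniformly on $\R$. Maximizing $\lambda^{1+\gamma}e^{-\lambda}$ gives the last assertion.
\end{proof}

\end{document}
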